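\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{RS}{Riemann Scheme Theorem}
\newtheorem*{RT}{Rigidity Theorem}
\newtheorem*{IT}{Integral Theorem}
\newtheorem*{MT}{Monodromy Theorem}
\newtheorem*{CT}{Connection Theorem}
\newtheorem*{FT}{Factorization Theorem}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\sqrt{-1}}

\title{Rigid Fuchsian systems for $\cW_3$ conformal blocks\\ at all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the four-point blocks of the $\cW_3$ algebra that contain the fully degenerate fundamental field and a semi-degenerate field of arbitrary Kac type $(r,s)$. For generic values of the remaining parameters we prove that they are the solutions of a Fuchsian equation of order $3rs$ without apparent singularities, and we find its Riemann scheme. For $s=1$ these are the rigid equations predicted by Belavin, Haraoka and Santachiara, who solved the case $r=2$. We solve the equations for all $r$ and $s$. We give a $2r$-fold Euler integral for the solutions, a basis in which the monodromy is described by three explicit tridiagonal matrices, and the holomorphic factorization of all single-valued solutions. Shift relations for structure constants follow for $s=1$ and every $r$. We also show that the fusion rules allow a finite-dimensional space of blocks only on hyperplanes attached to the real roots of affine $E_6$.
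\end{abstract}

\section{Introduction}

In a two-dimensional conformal field theory, a four-point function is a sesquilinear combination of conformal blocks. When the blocks solve an ordinary differential equation, this combination is finite and can be found from the monodromy group. For the Virasoro algebra one field degenerate at level two is enough to give the Gauss equation \cite{BPZ}, and its monodromy leads to the structure constants of Liouville theory \cite{Te}.

For the $\cW_3$ algebra one degenerate field is not enough, because a generic three-point block depends on infinitely many parameters \cite{BW}. A second field has to have a null vector. Such semi-degenerate fields are labelled by two positive integers $(r,s)$ and one continuous parameter, and the null vector lies at level $rs$. For $r=s=1$, Fateev and Litvinov found the hypergeometric equation of third order \cite{FL1}. For $s=1$ and any $r$, they later wrote the full correlation functions as Coulomb integrals over the complex plane \cite{FL2}. These integrals do not display the conformal blocks or their monodromy.

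Differential equations for blocks with fusion multiplicities were obtained in \cite{BEFS,BCES}. In particular, an equation of order six for $(r,s)=(2,1)$ was derived in \cite{BCES} from the explicit null vector. Belavin, Haraoka and Santachiara \cite{BHS} noticed that it is rigid in the sense of Katz \cite{Katz}. They solved it by a four-fold integral, and found the connection matrix by elimination among $208$ twisted cycles. From the fusion rules they also argued that the case $(r,1)$ should give a rigid equation of order $3r$, with spectral type
\begin{equation}\label{type}
\big((r,r,r),\ (r+1,r-1,r),\ (r,r,r)\big).
\end{equation}
To our knowledge these equations have been neither derived nor solved for $r>2$.

In this paper we prove the prediction of \cite{BHS}, extend it to all $(r,s)$, and solve all the resulting equations. Two observations make this possible. First, the local exponents follow from the fact that a null vector is itself a highest weight vector, so its explicit form is never needed. Second, there is a periodic chain of middle convolutions along which the twisted cycles obey a recursion with coefficients $0$ and $\pm1$. It gives a basis in which the local solutions at all three singular points are sums of at most four consecutive basis functions, whatever the order of the equation.

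The general theory guarantees that a rigid equation has some Euler integral \cite{Katz,DR,Osh,HH}; our purpose is to obtain closed formulas for the whole family. The relation of triples of matrices with three eigenvalues to the affine $E_6$ diagram is known \cite{CBS,EOR}, and the action of Euler transforms on Toda correlation functions was found in \cite{FL2}. For three generic fields, monodromy matrices with entries in a quantum torus were computed in \cite{CPT}. The form of our tridiagonal matrices was suggested by the Fock--Goncharov coordinates \cite{FG} and by their use for the $E_6$ Hecke algebra in \cite{DMM}.

Section~\ref{sec:ode} derives the equations from the $\cW_3$ algebra. Section~\ref{sec:katz} adapts the Katz theory to spaces of functions that obey the fusion rules. Section~\ref{sec:app} contains the solution, and section~\ref{sec:sum} lists what remains open.

\section{Differential equations for $\cW_3$ blocks at arbitrary level}\label{sec:ode}

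\subsection{Representations and fusion rules}

Let $c=2+24Q^2$ and $Q=b+b^{-1}$. We assume throughout that $b^2\notin\mathbb Q$. As in \cite{BHS}, $\omega_i$, $e_i$ and $\rho$ are the fundamental weights, simple roots and Weyl vector of $\mathfrak{sl}_3$, and $h_1,h_2,h_3$ are the weights of its fundamental representation. Let $\cM_\alpha$ be the Verma module with momentum $\alpha$ and highest weight vector $v_\alpha$. Let $\psi$ be the highest weight vector of the irreducible module with momentum $-b\omega_1$. We use the following standard facts \cite{BW,FL1,CPT}.

\begin{itemize}
\item[(A)] The ordered monomials in $L_{-j},W_{-j}$, $j\ge1$, form a basis of $\cM_\alpha$. One has $[L_m,W_n]=(2m-n)W_{m+n}$, and $[W_m,W_n]$ is a combination of $\sum_k{:}L_kL_{m+n-k}{:}$, $L_{m+n}$ and a central term.
\item[(B)] For the semi-degenerate momentum
\begin{equation}\label{semi}
\alpha=\big((1-r)b+(1-s)b^{-1}\big)\omega_1+\kappa\,\omega_2 ,
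\end{equation}
$\cM_\alpha$ contains a highest weight vector $\chi$ of level $rs$ and momentum $\alpha+sb^{-1}e_1$. The semi-degenerate module is the quotient by the submodule generated by $\chi$.
\item[(C)] The vectors $W_{-j}\psi$, $j=1,2,3$, are Virasoro descendants of $\psi$, and $L_{-1}^3\psi$ occurs in $W_{-3}\psi$ with nonzero coefficient. For generic $\alpha$ and each $i$, the field $\psi$ has a nonzero vertex operator from $\cM_\alpha$ to $\cM_{\alpha-bh_i}$.
\item[(D)] A three-point block of Verma modules is freely and uniquely specified by its values on $W_{-1}^kv_\alpha$, $k\ge0$, at one point, with highest weight vectors at the other two. Its value on a vector of total level $\ell$ involves only $k\le\ell$.
\end{itemize}

We put momenta $\alpha_0,\alpha_1,\alpha_2$ at the points $x_0=0$, $x_1=1$, $x_2=\infty$, and $\psi$ at $x$. The label $p$ of a point is read modulo $3$. The local coordinate $z$ at $x_p$ is $x$, $1-x$ or $1/x$ respectively, and $\theta=z\partial_z$. With $P_{p,i}=(\alpha_p-Q\rho)\cdot h_i$, the channel $\alpha_p-bh_i$ has the local exponent
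\begin{equation}\label{lambda}
\lambda_{p,i}=1+b^2+bP_{p,i}\quad(p=0,1),\qquad
\lambda_{2,i}=-1-\tfrac53b^2+bP_{2,i}.
\end{equation}
The nine exponents satisfy
\begin{equation}\label{sumrule}
\sum_{p,i}\lambda_{p,i}=3+b^2 .
\end{equation}
We call $\lambda$ \emph{non-resonant} if $\lambda_{p,i}-\lambda_{p,j}\notin\Z$ for $i\ne j$. If $\alpha_1$ has the form \eqref{semi}, then $\lambda_{1,2}-\lambda_{1,1}=rb^2+s$. The blocks of \cite{BHS} correspond to $r=n+1$, $s=1$; the continuous parameter called $s$ there is our $\kappa$.

The following property is known from explicit formulas when $r=1$ or $s=1$, see \cite{BW}. We need it in general.

\begin{lemma}\label{lead}
The monomial $W_{-1}^{rs}v_\alpha$ occurs in $\chi$ with nonzero coefficient.
\end{lemma}

\begin{proof}
Filter $\cM_\alpha$ by giving degree $2$ to each $L_{-j}$ and degree $3$ to each $W_{-j}$. By (A), the graded space is a polynomial ring in these variables. On it, $L_k$ ($k\ge1$) and $W_k$ ($k\ge0$) induce derivations of degree $0$ and $1$. They are obtained from the commutators by keeping the terms of top degree that contain only negative modes.

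Let $\sigma$ be the top part of $\chi$. All these derivations annihilate $\sigma$. Let $k$ be the largest index such that $L_{-k}$ or $W_{-k}$ occurs in $\sigma$. The derivation $W_{k-1}$ sends $L_{-k}$ to $(3k-1)W_{-1}$. It kills all other variables of index at most $k$, since a product of two negative modes has level at least two. Hence $\sigma$ does not contain $L_{-k}$. If $k\ge2$, the derivation $L_{k-1}$ then gives $(3k-2)W_{-1}\,\partial\sigma/\partial W_{-k}=0$, a contradiction. So $\sigma$ is a multiple of $W_{-1}^{rs}$.
\end{proof}

\subsection{Ward identities}

A four-point block is a family of functions $F[v;u](x)$, linear in $v\in\cM_{\alpha_0}\otimes\cM_{\alpha_1}\otimes\cM_{\alpha_2}$ and in the descendant $u$ of $\psi$. It satisfies $\partial_xF[v;u]=F[v;L_{-1}u]$ and the Ward identities: the residues of $\zeta f(\zeta)\mathcal T(\zeta)$ add up to zero, and so do those of $\zeta^2f(\zeta)\cW(\zeta)$, for every rational $f$ with poles in $\{0,1,\infty,x\}$. Highest weight vectors are omitted from the notation, so $F$ denotes the component with four primaries.

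We consider differential operators with rational coefficients regular outside $\{0,1,\infty\}$. Such an operator has \emph{weights} $(n_0,n_1,n_2)$ if it lies in $z^{-n_p}\C\{z\}[\theta]$ at each $x_p$. Weights add under composition, and $\partial_x$ has weights $(1,1,-1)$.

\begin{lemma}\label{reduce}
There are operators $D_{v;u}$, polynomial in the momenta, such that $F[v;u]=D_{v;u}F$ for every block. The operators $D_v=D_{v;\psi}$ have the following properties.
\begin{itemize}
\item[(i)] Let $v$ be a monomial of level $\ell$ at $x_0$ or at $x_1$. Then $D_v$ has weights $(\ell,\ell,\ell)$. If $v=W_{-1}^\ell$, its leading term is a nonzero multiple of $(x(1-x))^{2\ell}\partial_x^{3\ell}$. Otherwise its order is less than $3\ell$.
\item[(ii)] If $w\in\cM_{\alpha_0}$ and $\chi\in\cM_{\alpha_1}$ is as in (B), then $D_{w\otimes\chi}=D^\chi_wD_\chi$. Here $D^\chi_w$ is $D_w$ with $\alpha_1$ replaced by the momentum of $\chi$.
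\end{itemize}
\end{lemma}

\begin{proof}
We remove negative modes with the following test functions. They are regular at $0$ and $\infty$, so only non-negative modes act there.
\[
\begin{array}{ll}
L_{-j}\text{ at }x\ (j\ge2):\ \ (\zeta-1)(\zeta-x)^{1-j},\quad&
L_{-j}\text{ at }1:\ \ (\zeta-1)^{1-j},\\[2pt]
W_{-j}\text{ at }x\ (j\ge4):\ \ (\zeta-1)^2(\zeta-x)^{2-j},\quad&
W_{-j}\text{ at }1:\ \ (\zeta-1)^{2-j}(\zeta-x)^{-1}.
\end{array}
\]
By (A), (C) and induction on the number of $W$ modes, the descendants of $\psi$ are spanned by monomials that do not contain $W_{-1},W_{-2},W_{-3}$. The first column and $L_{-1}=\partial_x$ therefore reduce $u$ to $\psi$. The second column lowers the level at $1$, and its M\"obius images lower the levels at $0$ and $\infty$. This defines $D_{v;u}$ by induction on the total level. We agree to treat the point $1$ last. Until then only non-negative modes act at $1$, which proves (ii).

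For (i) it is enough, by the symmetry $x\mapsto1-x$, to take $v$ at $x_1$. Let $u$ be a Virasoro monomial of level $i$. Induction with the first test function gives $F[v;u]=\sum E\,F[v']$. Here $v'$ has level $k\ge0$ less than $v$, and $E$ has weights $(i,i+k,-i)$ and order at most $i$. Order $i$ arises only for $u=L_{-1}^i\psi$. Next, the test function for $W_{-j}$ at $1$ gives
\[
F[W_{-j}v]=\sum_{i=0}^3\frac{x-1}{(3-i)!}\,
\partial_x^{3-i}\big(x^2(x-1)^{2-j}\big)\,F[v;W_{-i}\psi]+\cdots .
\]
The $i$th coefficient has weights $(1-i,\,j-i,\,i+2-j)$. By (C), the sum therefore consists of terms $E\,F[v']$ with $E$ of weights $(1,j+k,2-j)$. The omitted terms are $F[W_{k-j}v]$, $k\ge1$, times functions of weights $(0,k,0)$, and $F[v]$ times a function of weights $(1,0,1)$. Similarly,
\[
F[L_{-j}v]=-x(x-1)^{1-j}\partial_xF[v]-F[L_{1-j}v]+\cdots,
\]
where we omit $F[v]$ times a function of weights $(0,j,0)$.

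In every term the weights are at most the drop in level, and the order is at most three times this drop. The bound on the order is attained only by the term $x^2(1-x)^2\partial_x^3F[v]$ in $F[W_{-1}v]$, whose coefficient is nonzero by (C). Now (i) follows by induction.
\end{proof}

\begin{lemma}\label{lattice}
Let $v$ have level $\ell_p$ at $x_p$. For all momenta,
\begin{equation}\label{lat}
D_v\,z^{\lambda_{p,i}}\C[[z]]\subset z^{\lambda_{p,i}-\ell_p}\C[[z]] .
\end{equation}
Moreover, for any holomorphic function $F$, the functions $D_{v;u}F$ form a block of the three Verma modules and $\psi$.
\end{lemma}

\begin{proof}
Take generic momenta first. Compose the vertex operator $\cM_{\alpha_p}\to\cM_{\alpha_p-bh_i}$ with a three-point block. The result is a formal block with $F[v]\in z^{\lambda_{p,i}-\ell_p}\C[[z]]$.

Choose a point $x_q\ne x_p$ with $q\in\{0,1\}$, and let $\beta_k$ be the value of the three-point block on $W_{-1}^k$ at $x_q$. By (D), the first $n$ coefficients of $F$ are linear functions of $\beta_0,\dots,\beta_{n-1}$. Conversely, $\beta_k$ is the coefficient of $z^{\lambda_{p,i}}$ in $D_{W_{-1}^k}F$. By Lemma~\ref{reduce}(i) it depends only on the first $k+1$ coefficients of $F$. These linear maps $\C^n\to\C^n$ are therefore invertible, and $F$ can be any element of $z^{\lambda_{p,i}}\C[[z]]$. This proves \eqref{lat}.

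After the substitution $F[v;u]=D_{v;u}F$, each defining relation of a block becomes a differential operator applied to $F$. This operator kills all of $z^{\lambda_{p,i}}\C[[z]]$, so it is zero. Both statements are polynomial identities in the momenta, and so hold for all momenta.
\end{proof}

\subsection{The order and the local exponents}

Now let $\alpha_1$ have the form \eqref{semi}. Write $\lambda^\chi$ for the exponents obtained by replacing $\alpha_1$ with the momentum of $\chi$. They differ from $\lambda$ only by
\[
\lambda^\chi_{1,1}=\lambda_{1,1}+s,\qquad \lambda^\chi_{1,2}=\lambda_{1,2}-s .
\]
The symbol $[\lambda]_{(m)}$ stands for $m$ solutions without logarithms, with exponents $\lambda,\dots,\lambda+m-1$.

\begin{RS}
Let $\lambda$ be non-resonant. The primary components of the blocks with a semi-degenerate field of type $(r,s)$ at $x=1$ are exactly the solutions of
\begin{equation}\label{ode}
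D_\chi F=0 .
\end{equation}
This is a Fuchsian equation of order $3rs$. Its only singular points are $0,1,\infty$, and its Riemann scheme is
\begin{equation}\label{scheme}
\begin{Bmatrix}
x=0&x=1&x=\infty\\
[\lambda_{0,1}]_{(rs)}&[\lambda_{1,1}]_{(rs+s)}&[\lambda_{2,1}]_{(rs)}\\
[\lambda_{0,2}]_{(rs)}&[\lambda_{1,2}]_{(rs-s)}&[\lambda_{2,2}]_{(rs)}\\
[\lambda_{0,3}]_{(rs)}&[\lambda_{1,3}]_{(rs)}&[\lambda_{2,3}]_{(rs)}
\end{Bmatrix}.
\end{equation}
\end{RS}

\begin{proof}
The restriction of a block to the submodule generated by $\chi$ is a block with primary component $D_\chi F$. By Lemma~\ref{reduce} it vanishes if and only if $D_\chi F=0$. Together with Lemma~\ref{lattice}, this gives the first statement.

Put $N=rs$. By Lemmas~\ref{lead} and \ref{reduce}, $D_\chi$ has weights $(N,N,N)$ and leading term proportional to $(x(1-x))^{2N}\partial_x^{3N}$. So it has no other singular points. At each $x_p$ the operator $z^ND_\chi$ lies in $\C\{z\}[\theta]$ and has an indicial polynomial of degree $3N$.

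We claim that
\begin{equation}\label{key}
D_\chi\,z^{\lambda_{p,i}}\C[[z]]\subset z^{\lambda^\chi_{p,i}}\C[[z]] .
\end{equation}
For $p=0,2$ this is \eqref{lat}. Let $p=1$ and $g\in z^{\lambda_{1,i}}\C[[z]]$. Suppose that $D_\chi g\ne0$, with leading exponent $\eta\in\lambda_{1,i}+\Z$. Take $w=W_{-1}^kv_{\alpha_0}$. By Lemma~\ref{reduce}(ii) and \eqref{lat},
\[
D^\chi_wD_\chi g=D_{w\otimes\chi}\,g\in z^{\lambda_{1,i}-N}\C[[z]]\qquad\text{for all }k .
\]
For large $k$ this forces $\eta$ to be a root of the indicial polynomial of $z^kD^\chi_w$. That polynomial has degree $3k$. Since $D_w^\chi$ preserves each space $z^{\lambda^\chi_{1,j}}\C[[z]]$, its roots are the $3k$ distinct numbers $\lambda^\chi_{1,j}+l$, $0\le l<k$. Non-resonance gives $j=i$, which proves \eqref{key}.

Let $n_i=N+\lambda^\chi_{p,i}-\lambda_{p,i}$, so that $n_1+n_2+n_3=3N$. By \eqref{key}, $z^ND_\chi$ maps $z^{\lambda_{p,i}}\C[[z]]$ into $z^{\lambda_{p,i}+n_i}\C[[z]]$. Its indicial roots are thus exactly the numbers $\lambda_{p,i}+l$, $0\le l<n_i$. It is therefore bijective on $z^{\lambda_{p,i}+n_i}\C[[z]]$, and its kernel in $z^{\lambda_{p,i}}\C[[z]]$ has dimension $n_i$. These formal solutions converge because the singularity is regular.
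\end{proof}

For $s=1$ the spectral type is \eqref{type}. For $(r,s)=(1,1)$ and $(2,1)$ we recover the schemes of \cite{FL1} and \cite{BCES}.

\section{Katz theory and the fusion rules}\label{sec:katz}

\subsection{Rigidity}

Let $\lambda$ be non-resonant and satisfy \eqref{sumrule}. A \emph{space of type $\lambda$} is a finite-dimensional space of multivalued holomorphic functions on $\mathbb P^1\setminus\{0,1,\infty\}$ with two properties. It is closed under analytic continuation, and at each $x_p$ it is spanned by elements of the spaces $z^{\lambda_{p,i}}\C\{z\}$. The second property expresses the fusion rules. We call the elements of $z^{\lambda_{p,i}}\C\{z\}$ the solutions of \emph{class $i$} at $x_p$, and denote their dimension by $m_{p,i}$. An invariant subspace is again of type $\lambda$.

For an integer array $m=(m_{p,i})$ whose three rows have the same sum $R$, its \emph{rank}, put
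\[
\iota(m)=\sum_{p,i}m_{p,i}^2-R^2=\sum_{p,i}\Big(m_{p,i}-\frac R3\Big)^2,\qquad
\langle m\rangle=\sum_{p,i}m_{p,i}\lambda_{p,i}-R .
\]
The even integer $\iota$ is Katz's index of rigidity. Arrays with $\iota=2$ will be called \emph{roots}; they are the real roots of affine $E_6$. They can be read off from the second formula for $\iota$:
\begin{itemize}
\item if $R=3r$, one row is a permutation of $(r+1,r-1,r)$ and the others are $(r,r,r)$;
\item if $R=3k\pm1$, each row is a permutation of $(k\pm1,k,k)$.
\end{itemize}

We use two results from \cite[Chapter 1]{Katz}. An irreducible local system has $\iota\le2$. If $\iota=2$, it is isomorphic to every local system with the same local monodromies.

\begin{RT}
Every irreducible space of type $\lambda$ is rigid: its array $m$ is a root. Moreover $\langle m\rangle=-s$ for a positive integer $s$. In terms of the momenta,
\begin{equation}\label{hyper}
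\sum_{p,i}m_{p,i}P_{p,i}+\frac R3\,b+\frac sb=0 .
\end{equation}
\end{RT}

\begin{proof}
Let $S_p=\sum_i\big(m_{p,i}\lambda_{p,i}+\binom{m_{p,i}}2\big)$. The Wronskian of the space is $x^{S_0-\binom R2}(1-x)^{S_1-\binom R2}$ times a nonzero entire function, and it is $O(x^{-S_2-\binom R2})$ at infinity. Hence
\[
S_0+S_1+S_2-\binom R2=\langle m\rangle+\frac{\iota(m)}2
\]
is a non-positive integer. If $\iota=0$, all $m_{p,i}$ equal $R/3$ and $\langle m\rangle=Rb^2/3\notin\Z$. So $\iota=2$.
\end{proof}

For $R=3r$, condition \eqref{hyper} says that one field is semi-degenerate of type $(r,s)$. For $R=3k\pm1$ it is a screening condition of the Coulomb gas. Off these hyperplanes, no differential equation of finite order has a solution space that obeys the fusion rules. This is a precise form of an expectation stated in the introduction of \cite{FL2}.

We call $\lambda$ \emph{generic for the root $m$} if $\langle m'\rangle\notin\Z$ for all roots $m'\ne\pm m$. This removes countably many hyperplanes from \eqref{hyper}. When $m$ has positive rank, the roots of rank zero show that a generic $\lambda$ is non-resonant. For equation \eqref{ode}, generic always refers to the root \eqref{type}, for which $\langle m\rangle=-s$.

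\begin{corollary}\label{max}
For generic $\lambda$, every space of type $\lambda$ consists of solutions of \eqref{ode}.
\end{corollary}

\begin{proof}
By \eqref{key}, its image under $D_\chi$ has type $\lambda^\chi$. If the image is nonzero, it contains an irreducible space, whose root $m'$ satisfies $\langle m'\rangle\in\Z_{<0}$ for the exponents $\lambda^\chi$. Since $\lambda^\chi-\lambda$ is integral, $m'$ must be the root \eqref{type}. But for this root and the exponents $\lambda^\chi$ we have $\langle m'\rangle=-s+s(r+1)-s(r-1)=s>0$.
\end{proof}

Thus the fusion rules determine the equation for all $r$ and $s$.

\subsection{Middle convolution}

Let $\cV$ be an irreducible space of type $\lambda$ and rank $R$, with $\lambda$ generic for its root $m$. Select one class at each point. Let $a_p$ be its exponent, $E_p\subset\cV$ its space of solutions, and $E_p^c$ the sum of the other two classes. Let $\epsilon$ be the root of rank one with entries $1$ at the selected classes, and put
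\[
\mu=\langle\epsilon\rangle=a_0+a_1+a_2-1,\qquad
K(x,t)=\Big(\frac xt\Big)^{a_0}\Big(\frac{1-x}{1-t}\Big)^{a_1}(x-t)^{\mu-1}.
\]
Define new exponents $\lambda'$ and a new array $m'$ by
\begin{equation}\label{reflect}
\begin{array}{c|cc}
\lambda'_{p,i}&\text{selected}&\text{other classes}\\\hline
p=0,1&a_p&\lambda_{p,i}+\mu\\
p=2&a_2-2\mu&\lambda_{2,i}-\mu
\end{array}
\qquad
m'=m+\Big(R-\sum_{p,i}\epsilon_{p,i}m_{p,i}\Big)\epsilon .
\end{equation}
Direct substitution shows that \eqref{reflect} is an involution, and that it preserves \eqref{sumrule} as well as $\iota$ and $\langle\cdot\rangle$ of every array. So $\lambda'$ is generic for $m'$. We assume that the new rank
\begin{equation}\label{rank}
R'=2R-\sum_p\dim E_p
\end{equation}
is positive. Then $m\ne\epsilon$, and so $\mu\notin\Z$.

We need explicit cycles. Let $I_0=(1,\infty)$, $I_1=(-\infty,0)$ and $I_2=(0,1)$. Take $x$ in one open half-plane, regard the elements of $\cV$ as functions of $t$ in the other, and fix a branch of $K$ there. Let $\sigma_q$ be a path from $x$ to a point $t_*$ of the other half-plane, crossing $I_q$ once. Define \emph{loop integrals} and \emph{tripod integrals} by
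\begin{align}
X_py&=\Big(\int_{\sigma_{p+1}}-\int_{\sigma_{p-1}}\Big)K(x,t)\,y(t)\,dt,&&y\in\cV,\\
T(y_0,y_1,y_2)&=\sum_p\int_{t_*}^{x_p}K(x,t)\,y_p(t)\,dt,&&y_p\in E^c_p,\quad\sum_py_p=0 .
\end{align}
Divergent integrals are understood as finite parts, one variable at a time. These are unambiguous because the singular exponents are not integers. Clearly
\begin{equation}\label{sumX}
X_0+X_1+X_2=0 .
\end{equation}

\begin{lemma}\label{mc}
The loop integrals span an irreducible space $\cV'$ of type $\lambda'$ with array $m'$, and $T$ is an isomorphism onto $\cV'$. The map $X_p$ kills $E_p$. It maps each of the other two classes at $x_p$ isomorphically onto the corresponding class of $\cV'$.
\end{lemma}

\begin{proof}
Consider the local system of the branches of $K(x,t)y(t)$ on $\mathbb P^1\setminus\{0,1,\infty,x\}$. Its monodromy at $t=x$ is a scalar different from $1$. The three-punctured sphere retracts onto $\sigma_0\cup\sigma_1\cup\sigma_2$, so the loops span the twisted homology $H_1$. The locally finite homology consists of all tripods with $\sum y_p=0$, and the image $\mathcal H$ of $H_1$ in it is given by the conditions $y_p\in E_p^c$. As $x$ varies, $\mathcal H$ is the middle convolution of $\cV$, up to twists of rank one. By Katz's theorem it is an irreducible local system of rank $R'$ \cite{Katz,DR,DW}.

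For $y\in E_p$ the form $Ky\,dt$ is holomorphic at $x_p$, so $X_py=0$. These cycles span the kernel of $H_1\to\mathcal H$, so integration is defined on $\mathcal H$.

For $y$ in another class, with exponent $\lambda_{p,i}$, the function $X_py$ is a nonzero multiple of $\int_{x_p}^xKy\,dt$. Termwise integration puts it in $z^{\lambda'_{p,i}}\C\{z\}$. It is nonzero, because genericity makes the beta functions $B(\lambda_{p,i}-a_p+k+1,\mu)$ nonzero. By irreducibility, integration is then injective on $\mathcal H$.

Finally, tripods with $y_p=0$ stay away from $x_p$, so their integrals lie in the selected class of $\lambda'$. They have codimension at most $\dim E_p^c=\dim X_p\cV$. Together with $X_p\cV$ they therefore span $\cV'$.
\end{proof}

\subsection{Single-valued combinations}

The next lemma is a version of the contour argument of Kawai, Lewellen and Tye \cite{KLT}.

\begin{lemma}\label{klt}
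Let $\lambda$ be real. Suppose that $G=\sum_jy_j\overline{\tilde y_j}$ is single-valued, where $(y_j)$ and $(\tilde y_j)$ are bases of $\cV$. Let $(Y_k)$ be a basis of $\cV'$, write $X_py_j=\sum_kX^p_{kj}Y_k$, and put
\begin{equation}\label{dual}
\tilde Y_k=\sum_{p,j}\overline{X^p_{kj}}\int_{t_*}^{x_p}K\,\tilde y_j\,dt .
\end{equation}
Then $(\tilde Y_k)$ is a basis of $\cV'$, and
\begin{equation}\label{bilinear}
\int_{\C}|K(x,t)|^2\,G(t)\,d^2t=\pm\frac{\ii}2\sum_kY_k(x)\overline{\tilde Y_k(x)} .
\end{equation}
In particular the right-hand side is single-valued.
\end{lemma}

\begin{proof}
Since $G$ is single-valued, it pairs each class at $x_p$ only with itself. As $X_p$ kills $E_p$, this gives $\sum_j\overline{X^p_{kj}}\tilde y_j\in E_p^c$. By \eqref{sumX}, the functions \eqref{dual} are thus tripod integrals. They are independent because the loops span $\cV'$ and $T$ is injective.

The paths $\sigma_q$ cut the sphere into three discs, one around each $x_p$. In that disc put $\Phi_{p,j}(t)=\int_{x_p}^tK\tilde y_j$. The form $\sum_j\overline{\Phi_{p,j}}\,Ky_j\,dt$ is single-valued there, and its differential is $-|K|^2G\,dt\wedge d\bar t$. Apply Stokes' theorem to the three discs. Small circles around $x_p$ and $x$ give only nonzero powers of their radii, which do not affect finite parts. On the paths $\sigma_q$ write
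\[
\Phi_{p,j}(t)=\int_{t_*}^tK\tilde y_j-\int_{t_*}^{x_p}K\tilde y_j .
\]
The first term cancels between adjacent discs. The second gives $\pm\sum_{p,j}X_py_j\,\overline{\int_{t_*}^{x_p}K\tilde y_j}$, which is \eqref{bilinear}.
\end{proof}

\section{Application of Katz theory: all semi-degenerate fields}\label{sec:app}

\subsection{A periodic chain of middle convolutions}

A \emph{cyclic step} is the transformation of Lemma~\ref{mc} with class $3$ selected at every point, followed by a renumbering of the classes: $3$ becomes $1$, $1$ becomes $2$, and $2$ becomes $3$. Thus
\begin{equation}\label{cyc}
X_p:\quad\text{class }1\ \xrightarrow{\ \sim\ }\ \text{class }2,\qquad
\text{class }2\ \xrightarrow{\ \sim\ }\ \text{class }3,\qquad
\text{class }3\ \to\ 0 .
\end{equation}
In a chain of such steps the successive variables lie alternately in the two half-planes, with the last variable $x$ in the upper one.

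We express the parameters of the chain through the final exponents $\lambda$, and number the steps backwards from the last one. Let $-\nu_k$ be the value of $\mu$ at step $k$, and $a_{p,k}$ the selected exponent at $x_p$, $p=0,1$. Put $\varrho_i=\sum_p\lambda_{p,i}-1$, so that $\varrho_1+\varrho_2+\varrho_3=b^2$. By \eqref{reflect}, $\nu_1=\varrho_1$, and undoing the last step gives
\begin{align*}
(\lambda_{p,1},\lambda_{p,2},\lambda_{p,3})&\mapsto(\lambda_{p,2}+\nu_1,\ \lambda_{p,3}+\nu_1,\ \lambda_{p,1})\qquad(p=0,1),\\
(\varrho_1,\varrho_2,\varrho_3)&\mapsto(\varrho_1+\varrho_2,\ \varrho_1+\varrho_3,\ -\varrho_1).
\end{align*}
Two iterations of the second map give $(\varrho_1+b^2,\varrho_2,\varrho_3-b^2)$. Three iterations of the first give $a_{p,k+3}=a_{p,k}+\nu_{k+1}+\nu_{k+2}$. With $d_{p,k}=a_{p,k+1}-a_{p,k}$ we obtain
\begin{equation}\label{param}
\begin{gathered}
\nu_1=\varrho_1,\qquad\nu_2=\varrho_1+\varrho_2,\qquad\nu_{k+2}=\nu_k+b^2,\qquad d_{p,k+3}=d_{p,k}+b^2,\\
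d_{p,1}=\lambda_{p,2}-\lambda_{p,1}+\nu_1,\quad
d_{p,2}=\lambda_{p,3}-\lambda_{p,2}+\nu_2,\quad
d_{p,3}=\lambda_{p,1}-\lambda_{p,3}+b^2 .
\end{gathered}
\end{equation}
The product of the kernels is built from the factors
\[
u_k=(t_{k-1}-t_k)^{-\nu_k-1}\,t_k^{d_{0,k}}(1-t_k)^{d_{1,k}} .
\]

We start the chain from the root of rank one with class $1$ at $0$ and $\infty$, and class $3$ at $1$. Suppose that the initial exponents $\lambda^\circ$ are generic for this root, and that $\langle m\rangle=-s$. Then each nonzero polynomial $f$ of degree less than $s$ gives a space of type $\lambda^\circ$, spanned by the \emph{seed}
\begin{equation}\label{seed}
t^{\lambda^\circ_{0,1}}(1-t)^{\lambda^\circ_{1,3}}f(t).
\end{equation}
After $L$ cyclic steps we obtain integrals of
\begin{equation}\label{long}
x^{\lambda_{0,1}}(1-x)^{\lambda_{1,1}}\;u_1u_2\cdots u_L\;(1-t_L)^{-d_{1,L}}f(t_L),\qquad t_0=x .
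\end{equation}

\subsection{Cycles and integral representations}

At rank $R$ we write $\bar k$ for the residue of $k+R$ modulo $3$.

\begin{lemma}\label{basis}
After $2R-2$ cyclic steps the space has rank $R$, and it has a basis $Y_0,\dots,Y_{R-1}$ with the following properties.
\begin{itemize}
\item[(i)] Class $3$ at $x_p$ is the span $\mathcal K_p$ of the $Y_k$ with $\bar k=p$.
\item[(ii)] The sum $\mathcal F_p$ of classes $2$ and $3$ at $x_p$ is spanned by $\mathcal K_p$ and the $Y_k+Y_{k+1}$ with $\bar k-1=p$, $0\le k\le R-2$.
\end{itemize}
For $R=1$, $Y_0$ is the seed. The basis $Y'_0,\dots,Y'_R$ at rank $R+1$ is given by
\begin{equation}\label{rec}
\hat Y_k=X_{\bar k+1}Y_k,\qquad
Y'_k=X_{\bar k+1}\hat Y_k,\qquad
Y'_{k+1}=X_{\bar k-1}\hat Y_k\qquad(0\le k\le R-1).
\end{equation}
\end{lemma}

\begin{proof}
Properties (i) and (ii) hold for $R=1$. Assume them at rank $R$. By \eqref{rank} and (i), the next space has rank $R$. Since $X_{\bar k}Y_k=0$, relation \eqref{sumX} gives $X_{\bar k\pm1}Y_k=\pm\hat Y_k$. So the $\hat Y_k$ span that space and form a basis.

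By \eqref{cyc}, its class $3$ at $x_p$ is $X_p\mathcal F_p$. This is spanned by the vectors
\[
X_{\bar k-1}(Y_k+Y_{k+1})=\hat Y_{k+1}-\hat Y_k,\qquad\bar k-1=p .
\]
There are $R-1$ of them in total, so the following space has rank $R+1$. They are killed by the next $X_p$, so the two definitions of $Y'_{k+1}$ in \eqref{rec} agree. By \eqref{sumX},
\begin{equation}\label{third}
X_{\bar k}\hat Y_k=-Y'_k-Y'_{k+1}.
\end{equation}
Hence the $R+1$ functions $Y'_k$ span the new space and form a basis. Finally, \eqref{cyc} shows that the new $\mathcal F_p$ is the image of $X_p$, and the new $\mathcal K_p$ is the image of $X_pX_p$. Formulas \eqref{rec} and \eqref{third} now give (i) and (ii), with $\bar k$ replaced by $\bar k+1$.
\end{proof}

For $R=3r$, counting in (i) and (ii) gives the array \eqref{type}. The steps act invertibly on the exponents and preserve genericity and $\langle m\rangle$. So every generic $\lambda$ on the corresponding hyperplane is reached. We write $Y_k[f]$ to show the dependence on the seed, which is linear.

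\begin{IT}
Let $\lambda$ be generic.
\begin{itemize}
\item[(a)] Take $R=3r$. The functions $Y_k[t^l]$, $0\le k<3r$, $0\le l<s$, form a basis of solutions of \eqref{ode}. The monodromy representation is the direct sum of $s$ copies of the irreducible rigid representation of type \eqref{type}.
\item[(b)] The solutions are also spanned by the $2r$-fold integrals
\begin{equation}\label{short}
x^{\lambda_{0,1}}(1-x)^{\lambda_{1,1}}\int(x-t_0)^{-\nu_1-1}\,t_0^{d_{0,1}}\;
u^*_1\cdots u^*_{2r-1}\;f(t_{2r-1})\,dt_0\cdots dt_{2r-1}
\end{equation}
over iterated loops, with $\deg f<s$. Here $u^*_k$ is $u_k$ computed from the exponents
\[
\lambda^*=\begin{pmatrix}
\lambda_{0,2}+\nu_1&\lambda_{0,3}+\nu_1&\lambda_{0,1}\\
\lambda_{1,1}&\lambda_{1,3}+\nu_1&\lambda_{1,2}+\nu_1\\
\lambda_{2,2}-\nu_1&\lambda_{2,3}-\nu_1&\lambda_{2,1}-2\nu_1
\end{pmatrix}.
\]
\end{itemize}
\end{IT}

\begin{proof}
(a) The cycles do not depend on $f$, and they form an irreducible representation $V$. Integration is an equivariant map on $V\otimes\C[t]_{<s}$, so its kernel is $V\otimes U$ for some space $U$ of polynomials. Each $f\ne0$ gives a nonzero space by Lemma~\ref{mc}, so $U=0$. The image is thus a space of type $\lambda$ and dimension $3rs$. By Corollary~\ref{max} it is the solution space.

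(b) Start instead from a seed with class $1$ at all three points. By \eqref{rank}, cyclic steps change each row of the array as follows:
\[
(1,0,0)\to(1,1,0),\qquad(k,k,k-1)\to(k+1,k,k)\to(k+1,k+1,k).
\]
After $2r-1$ steps each row is $(r,r,r-1)$. Let the exponents at this stage be $\lambda^*$. Apply Lemma~\ref{mc} once more, selecting class $3$ at $0$ and $\infty$, and class $1$ at $1$. Then $\mu=-\nu_1$, and after renumbering, \eqref{reflect} gives the exponents $\lambda$ and the array \eqref{type}. The product of the kernels is the integrand of \eqref{short}. Now argue as in (a).
\end{proof}

For $r=s=1$, \eqref{short} is the classical double integral for ${}_3F_2$. For $r=2$, $s=1$ it is a four-fold integral, obtained through the ranks $1,2,4,5,6$ as in \cite{BHS}. The chain in (a) is longer, with $6r-2$ steps, but its cycles are simpler and we use it from now on.

All roots of a given positive rank differ only by permutations of the classes and of the points. Lemma~\ref{basis} and the argument in (a) therefore also give a converse to the Rigidity Theorem.

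\begin{corollary}
At a generic point of any hyperplane \eqref{hyper} with $R,s\ge1$, there is a space of type $\lambda$ and dimension $Rs$.
\end{corollary}

\subsection{Monodromy and connection matrices}

The results of this subsection hold for every rank $R$ and every seed. For equation \eqref{ode} one takes $R=3r$, and then $\bar k=k\bmod3$.

Let $M_p$ be the analytic continuation along the loop that leaves the upper half-plane through $I_{p+1}$ and returns through $I_{p-1}$. This loop goes once around $x_p$ in the positive direction, and $M_0M_2M_1=1$. Put $q_{p,i}=e^{2\pi\ii\,\lambda_{p,i}}$. Define three sequences of monomials in the $q_{p,i}$, for $k\in\Z$, by
\begin{equation}\label{ABC}
C_0=B_{-1}=1,\qquad B_k=q_{\bar k,3}A_k,\qquad A_{k+1}=q_{\bar k-1,1}B_k,\qquad C_k=q_{\bar k-1,2}\,C_{k+1}.
\end{equation}
By Lemma~\ref{basis}, $q_{p,i}$ occurs in $A_R/C_{R-1}$ with exponent $m_{p,i}$. Since $\langle m\rangle\in\Z$, we get
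\begin{equation}\label{end}
C_{R-1}=A_R .
\end{equation}
Define three tridiagonal operators $g_0,g_1,g_2$ by
\begin{equation}\label{g}
\begin{gathered}
g_{\bar k-1}Y_k=A_kY_k,\qquad g_{\bar k+1}Y_k=B_kY_k,\\
g_{\bar k}Y_k=(C_k-B_{k-1})\,Y_{k-1}+C_kY_k+(C_k-A_{k+1})\,Y_{k+1}.
\end{gathered}
\end{equation}
The coefficients of $Y_{-1}$ and $Y_R$ vanish by \eqref{ABC} and \eqref{end}.

\begin{MT}
For generic $\lambda$, the monodromy in the basis \eqref{rec} is
\[
M_0=g_2^{-1}g_1,\qquad M_1=g_0^{-1}g_2,\qquad M_2=g_1^{-1}g_0 .
\]
\end{MT}

\begin{proof}
Each $g_q$ is invertible, since it is triangular after a reordering of the basis. Let $N_p=g_{p-1}^{-1}g_{p+1}$, so that $N_0N_2N_1=1$. On $\mathcal K_p$, $N_p$ acts by $B_k/A_k=q_{p,3}$.

The quotient by $\mathcal K_p$ splits into the pairs $(Y_k,Y_{k+1})$ with $\bar k-1=p$. Modulo $\mathcal K_p$ we have
\begin{equation}\label{pair}
\begin{aligned}
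g_{p+1}(Y_k+Y_{k+1})&=C_k(Y_k+Y_{k+1}),& g_{p+1}Y_{k+1}&=A_{k+1}Y_{k+1},\\
g_{p-1}(Y_k+Y_{k+1})&=C_{k+1}(Y_k+Y_{k+1}),\quad& g_{p-1}Y_k&=B_kY_k .
\end{aligned}
\end{equation}
So $N_p$ acts on $\mathcal F_p/\mathcal K_p$ by $C_k/C_{k+1}=q_{p,2}$, and on the quotient by $\mathcal F_p$ by $A_{k+1}/B_k=q_{p,1}$. The last statement also holds for the incomplete pairs $k=-1$ and $k=R-1$, because $C_0=B_{-1}$ and $C_{R-1}=A_R$.

The three eigenvalues are distinct, so $N_p$ is conjugate to $M_p$. By rigidity there is one operator $\phi$ with $\phi M_p=N_p\phi$ for all $p$. The spaces $\mathcal K_p$ and $\mathcal F_p$ are the same sums of eigenspaces for $M_p$ and for $N_p$, so $\phi$ preserves them.

It remains to show that $\phi$ is a scalar. Let $S$ be the shift $Y_k\mapsto Y_{k+1}$, defined on the span of $Y_0,\dots,Y_{R-2}$. For $y\in\mathcal K_p$ and $y'\in\mathcal K_{p+1}$, Lemma~\ref{basis} shows that $y+y'\in\mathcal F_{p-1}$ if and only if $y'=Sy$. Hence $\phi$ preserves the domain of $S$ and commutes with $S$. The domain of $S^{R-1}$ is $\C Y_0$, so $Y_0$ is an eigenvector of $\phi$. All the $Y_k=S^kY_0$ then have the same eigenvalue.
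\end{proof}

\begin{CT}
At $x_p$, a basis of class $3$ is given by the $Y_k$ with $\bar k=p$. Bases of the classes $i=1,2$ are given by the functions
\begin{equation}\label{local}
\xi Y_k+\xi'Y_{k+1}+\frac1{q_{p,3}-q_{p,i}}
\left(\xi\,\frac{B_{k-1}-C_k}{A_{k-1}}\,Y_{k-1}
+\xi'q_{p,i}\,\frac{C_{k+1}-A_{k+2}}{A_{k+2}}\,Y_{k+2}\right)
\end{equation}
with $\bar k-1=p$, where
\[
\begin{aligned}
i=2:&\quad \xi=\xi'=1,&&0\le k\le R-2,\\
i=1:&\quad \xi=q_{p,1}C_{k+1}-A_{k+1},\quad\xi'=C_k-A_{k+1},&&-1\le k\le R-1 .
\end{aligned}
\]
\end{CT}

\begin{proof}
We must check that $g_{p+1}-q_{p,i}\,g_{p-1}$ kills \eqref{local}. The components along $Y_k$ and $Y_{k+1}$ vanish by \eqref{pair} and \eqref{ABC}. Let $\eta$ and $\eta'$ be the coefficients of $Y_{k-1}$ and $Y_{k+2}$ in \eqref{local}. The other two components are
\[
\xi(C_k-B_{k-1})+\eta A_{k-1}(q_{p,3}-q_{p,i}),\qquad
\eta'A_{k+2}(q_{p,3}-q_{p,i})-q_{p,i}\,\xi'(C_{k+1}-A_{k+2}),
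\]
and both vanish. Terms with an index outside $0,\dots,R-1$ have zero coefficient by \eqref{ABC} and \eqref{end}. For $i=2$ the functions give a basis of $\mathcal F_p/\mathcal K_p$. For $i=1$ they give a basis of the quotient by $\mathcal F_p$, since $\xi-\xi'=(q_{p,1}-q_{p,2})C_{k+1}\ne0$.
\end{proof}

Let $\Xi_p$ be the band matrix whose columns are these local solutions at $x_p$. The fusion matrix between the channels $x\to0$ and $x\to1$ is then $\Xi_0^{-1}\Xi_1$.

\subsection{Invariant Hermitian form}

Now let $\lambda$ be real. The matrices $X^p_{kj}$ of Lemma~\ref{klt} were found in the proof of Lemma~\ref{basis}, and their entries are $0$ and $\pm1$. Formula \eqref{dual} therefore becomes the following recursion. At rank one, $Z_0$ is the seed \eqref{seed}. From rank $R$ to rank $R+1$,
\begin{equation}\label{recZ}
\hat Z_k=\int_{x_{\bar k-1}}^{x_{\bar k+1}}K\,Z_k\,dt,\qquad
Z'_k=\int_{x_{\bar k}}^{x_{\bar k+1}}K\,\hat Z_k\,dt+\int_{x_{\bar k-1}}^{x_{\bar k+1}}K\,\hat Z_{k-1}\,dt ,
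\end{equation}
with $\hat Z_{-1}=\hat Z_R=0$. Each $K$ is the kernel of the step concerned, and each path lies in the half-plane of its variable.

\begin{FT}
Let $\lambda$ be real and generic. The single-valued sesquilinear combinations of solutions of \eqref{ode} form a space of dimension $s^2$, with basis
\begin{equation}\label{G}
G_{l,l'}(x)=\sum_{k=0}^{3r-1}Y_k[t^l](x)\;\overline{Z_k[t^{l'}](x)},\qquad0\le l,l'<s .
\end{equation}
For $s=1$ the invariant Hermitian form is thus unique up to a real factor. The function $G_{0,0}$ equals $\pm4^{3r-1}$ times the regularized integral over $\C^{6r-2}$ of the squared modulus of \eqref{long}, with $L=6r-2$ and $f=1$.
\end{FT}

\begin{proof}
The squared modulus of a seed is single-valued. Applying Lemma~\ref{klt} at each step shows that $\sum_kY_k[f]\overline{Z_k[f]}$ is single-valued for every $f$, and gives the last statement. By polarization each $G_{l,l'}$ is single-valued. These functions are independent, because the $Y_k[t^l]$ and the $Z_k[t^l]$ are bases of the solution space. That space is a sum of $s$ copies of an irreducible representation, so by Schur's lemma there are at most $s^2$ independent invariant combinations.
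\end{proof}

\subsection{Correlation function and structure constants}

Take $s=1$ and $\lambda$ real and generic. In the bootstrap approach, the four-point function is a single-valued sesquilinear combination of blocks. It is therefore proportional to $G_{0,0}$. Its coefficient of $|z|^{2\lambda_{p,i}}$ at $x_p$ is a product of two structure constants,
\[
\mathcal C_{p,i}=\mathcal C^{\,\alpha_p-bh_i}_{-b\omega_1,\,\alpha_p}\;
\mathcal C(\alpha_0,\alpha_1,\alpha_2)\big|_{\alpha_p\to\alpha_p-bh_i}.
\]

These coefficients can be followed through the left-hand side of \eqref{bilinear}. Let $p=0$ or $1$. The coefficient of the selected class is obtained by removing the factor $|z|^{2a_p}$ and setting $x=x_p$ under the integral. Any other class comes from the region where $t-x_p$ is of the order of $z$. Its coefficient is multiplied by the complex beta integral
\[
\int_\C|t|^{2A}|1-t|^{2\mu-2}\,d^2t=\frac{\pi\,\gamma(\mu)\,\gamma(1+A)}{\gamma(1+A+\mu)},\qquad
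\gamma(y)=\frac{\Gamma(y)}{\Gamma(1-y)},
\]
where $A$ is its exponent minus $a_p$.

The final class $i$ was selected at step $i$, counted from the end. So, with $L=6r-2$, define
\[
J_{p,i}=\int\big|u_i\cdots u_L\,(1-t_L)^{-d_{1,L}}\big|^2_{\,t_{i-1}=x_p}\;d^2t_i\cdots d^2t_L .
\]
Writing $\lambda_{ij}=\lambda_{p,i}-\lambda_{p,j}$, we obtain the shift relations
\begin{equation}\label{shift}
\begin{aligned}
\frac{\mathcal C_{p,2}}{\mathcal C_{p,1}}&=\pi\,\gamma(-\nu_1)\,
\frac{\gamma(1+\lambda_{21}+\nu_1)}{\gamma(1+\lambda_{21})}\;\frac{J_{p,2}}{J_{p,1}},\\
\frac{\mathcal C_{p,3}}{\mathcal C_{p,1}}&=\pi^2\gamma(-\nu_1)\gamma(-\nu_2)\,
\frac{\gamma(1+\lambda_{31}+\nu_1)\,\gamma(1+\lambda_{32}+\nu_2)}{\gamma(1+\lambda_{31})\,\gamma(1+\lambda_{32})}\;
\frac{J_{p,3}}{J_{p,1}} .
\end{aligned}
\end{equation}
For $p=0$ they shift a generic momentum, as the relations of \cite{BHS} do for $r=2$. For $p=1$ they relate structure constants with semi-degenerate fields of levels $r+1$, $r-1$ and $r$.

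\section{Summary and conclusions}\label{sec:sum}

We derived the differential equation for $\cW_3$ blocks with one fundamental degenerate field and any semi-degenerate field. It has order $3rs$ and Riemann scheme \eqref{scheme}, which for $s=1$ proves the prediction of \cite{BHS}. Its solutions are the integrals \eqref{short}. In the basis \eqref{rec}, the monodromy is given by \eqref{g} and the local solutions by \eqref{local}. The invariant form is the identity matrix between the bases \eqref{rec} and \eqref{recZ}. The same construction works at generic points of all the hyperplanes \eqref{hyper}, and outside these hyperplanes the fusion rules allow no finite-dimensional space of blocks.

Several questions remain. Our solution assumes irrational $b^2$ and generic momenta, so it does not cover the minimal models. For $s>1$, single-valuedness leaves $s^2$ constants. Further input is needed to select the Toda correlation function, and we expect it to come from the dual field with momentum $-b^{-1}\omega_1$. For $s=1$, the relations \eqref{shift} should be satisfied by the Coulomb integrals of \cite{FL2}; we have not checked this directly.

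\begin{thebibliography}{99}
\bibitem{BPZ} A.~Belavin, A.~Polyakov and A.~Zamolodchikov, \emph{Infinite conformal symmetry in two-dimensional quantum field theory}, Nucl. Phys. B241 (1984) 333.
\bibitem{Te} J.~Teschner, \emph{On the Liouville three-point function}, Phys. Lett. B363 (1995) 65.
\bibitem{BW} P.~Bowcock and G.~M.~T.~Watts, \emph{Null vectors, 3-point and 4-point functions in conformal field theory}, hep-th/9309146.
\bibitem{FL1} V.~A.~Fateev and A.~V.~Litvinov, \emph{Correlation functions in conformal Toda field theory I}, arXiv:0709.3806.
\bibitem{FL2} V.~A.~Fateev and A.~V.~Litvinov, \emph{Correlation functions in conformal Toda field theory II}, arXiv:0810.3020.
\bibitem{BEFS} V.~Belavin, B.~Estienne, O.~Foda and R.~Santachiara, \emph{Correlation functions with fusion-channel multiplicity in $W_3$ Toda field theory}, arXiv:1602.03870.
\bibitem{BCES} V.~Belavin, X.~Cao, B.~Estienne and R.~Santachiara, \emph{Second level semi-degenerate fields in $W_3$ Toda theory: matrix element and differential equation}, arXiv:1610.07993.
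\bibitem{BHS} V.~Belavin, Y.~Haraoka and R.~Santachiara, \emph{Rigid Fuchsian systems in 2-dimensional conformal field theories}, arXiv:1711.04361.
\bibitem{Katz} N.~M.~Katz, \emph{Rigid Local Systems}, Princeton University Press, 1996.
\bibitem{DR} M.~Dettweiler and S.~Reiter, \emph{Middle convolution of Fuchsian systems and the construction of rigid differential systems}, J. Algebra 318 (2007) 1.
\bibitem{Osh} T.~Oshima, \emph{Fractional Calculus of Weyl Algebra and Fuchsian Differential Equations}, MSJ Memoirs 28, 2012.
\bibitem{HH} Y.~Haraoka and S.~Hamaguchi, \emph{Topological theory for Selberg type integral associated with rigid Fuchsian systems}, Math. Ann. 353 (2012) 1239.
\bibitem{CBS} W.~Crawley-Boevey and P.~Shaw, \emph{Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem}, Adv. Math. 201 (2006) 180.
\bibitem{EOR} P.~Etingof, A.~Oblomkov and E.~Rains, \emph{Generalized double affine Hecke algebras of rank 1 and quantized Del Pezzo surfaces}, math/0406480.
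\bibitem{CPT} I.~Coman, E.~Pomoni and J.~Teschner, \emph{Toda conformal blocks, quantum groups, and flat connections}, arXiv:1712.10225.
\bibitem{FG} V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006) 1.
\bibitem{DMM} D.~Dal Martello and M.~Mazzocco, \emph{Generalized double affine Hecke algebras, their representations, and higher Teichm\"uller theory}, arXiv:2307.06803.
\bibitem{DW} M.~Dettweiler and S.~Wewers, \emph{Variation of local systems and parabolic cohomology}, Israel J. Math. 156 (2006) 157.
\bibitem{KLT} H.~Kawai, D.~C.~Lewellen and S.-H.~H.~Tye, \emph{A relation between tree amplitudes of closed and open strings}, Nucl. Phys. B269 (1986) 1.
\end{thebibliography}

\end{document}
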